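\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\E}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}[1]{{\bf 1}(#1)}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lambda_c}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An exponential threshold for the roundness of the\\ complementary components of planar Brownian motion}
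\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(1)\ge R(2)\ge\cdots$ be the out-radii of the bounded complementary components of a planar Brownian path of duration 1, and let $r(i)$ be their in-radii. We prove that there is a constant $\lc\in(0,2\pi]$ such that $\sum_i R(i)^2(1+|\log R(i)|)^\theta e^{\la R(i)/r(i)}$ has finite mean if and only if $\theta<1$ and $\la<\lc$. The case $\la=0$ is due to Holden, Nacu, Peres and Salisbury. We also show that $\max_{i\le n}R(i)/r(i)\sim\lc^{-1}\log n$ almost surely, and we find the exact asymptotics of the number of components of out-radius larger than $\ep$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a standard Brownian motion in $\bC$ with $W(0)=0$, and let $A(1),A(2),\dots$ be the bounded components of $\bC-W([0,1])$. For a bounded domain $A$, write $r(A)$ for its in-radius and $R(A)$ for its out-radius, and call $\chi(A)=R(A)/r(A)$ its {\bf eccentricity}. Set $r(i)=r(A(i))$ and $R(i)=R(A(i))$, with the labels chosen so that $R(1)\ge R(2)\ge\cdots$.

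Answering a question of Bishop, \citet*{hnps} proved that $\sum_iR(i)^2(1+|\log R(i)|)^\theta$ has finite mean when $\theta<1$, whereas $\sum_i r(i)^2|\log r(i)|=\infty$ a.s. In this averaged sense the two radii are comparable. Our main result says that each term can be multiplied by an exponential of the eccentricity, and it gives the exact range of parameters for which the mean stays finite.

\begin{Theorem}\label{thm:main}
There is a constant $\lc\in(0,2\pi]$ such that, for all real $\theta$ and $\la$,
\begin{equation}\label{eq:main}
\E\left[\sum_{i=1}^\infty R(i)^2\,(1+|\log R(i)|)^\theta\,\exp\Big(\la\frac{R(i)}{r(i)}\Big)\right]<\infty
\qquad\Leftrightarrow\qquad \theta<1\ \text{ and }\ \la<\lc .
\end{equation}
If $\theta\ge1$ or $\la>\lc$, the sum itself is a.s.\ infinite.
\end{Theorem}

The {\bf hull} of a compact set is the interior of the set obtained by filling in its bounded complementary components. Throughout the paper, $H$ is the hull of a Brownian bridge from 0 to 0 of duration 1. We will see that $\lc$ is the exponential decay rate of the tail of $\chi(H)$. The next theorem replaces the summability of the out-radii by a limit law, and describes the least round of the $n$ largest components.

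\begin{Theorem}\label{thm:laws}
Almost surely,
\begin{equation}\label{eq:laws}
\lim_{\ep\to0}\ep^2|\log\ep|^2\,\#\{i:R(i)>\ep\}=\frac52\,\E[R(H)^2],
\qquad
\lim_{n\to\infty}\frac1{\log n}\max_{i\le n}\frac{R(i)}{r(i)}=\frac1{\lc}.
\end{equation}
The first limit also holds in $L^1$.
\end{Theorem}

Both limits come from a strong law in which the shapes being counted may vary arbitrarily with the scale. For a translation invariant function $F\ge0$ of a domain, let
\begin{equation}\label{eq:nustar}
\nu^*[F]=\int_0^\infty\E[F(sH)]\,\frac{ds}{\pi s^3}.
\qquad\text{In particular,}\quad
\nu^*[g(\chi);R>\ep]=\frac{\E[R(H)^2g(\chi(H))]}{2\pi\ep^2}.
\end{equation}
Given translation invariant functions $F_k\ge0$ which vanish unless $2^{-k-1}<R\le2^{-k}$, put
\[
N_k=\sum_iF_k(A(i)),\qquad m_k=\frac{5\pi\,\nu^*[F_k]}{(k\log2)^2}.
\]

\begin{Theorem}\label{thm:strong}
For every such sequence with $F_k\le1$, a.s.\ $N_k=(1+o(1))\,m_k+O(k^{50})$ as $k\to\infty$.
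\end{Theorem}

We do not compute $\lc$, and we do not decide whether the sum in \eqref{eq:main} converges a.s.\ when $\la=\lc$ and $\theta<1$.

The small components were first counted according to their area, by \citet{mount} and \citet{legall}; the latter showed that about $2\pi/(u\log^2u)$ of them have area at least $u$. \citet{werner94} proved a law of large numbers for each fixed bounded function of their shape. From these two results \citet{guillaume} recently deduced the analogue of the first limit in \eqref{eq:laws} for the in-radius. His argument covers measures of size that are at most a constant times the square root of the area, which excludes the out-radius. The limiting shape also occurs in Brownian interlacements \citep{cp}. Our starting point is the discovery of \citet{werner08} that the inner and outer boundaries of Brownian loops have the same shape. We combine it with results of \citet{qian} and \citet*{jlq} on a loop conditioned on its outer boundary.

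Besides Theorem \ref{thm:strong}, we need the following three propositions.

\begin{Proposition}\label{prop:tail}
The limit $\lc=-\lim_{x\to\infty}x^{-1}\log\bP[\chi(H)\ge x]$ exists and lies in $(0,2\pi]$. For each $\la<\lc$ there are $c,C>0$ such that, for all $\ep>0$ and $x\ge1$,
\begin{equation}\label{eq:count}
\E\big[\#\{i:\ \ep/2<R(i)\le\ep,\ \chi(A(i))\ge x\}\big]\le C\ep^{-2}e^{-c\ep^2}e^{-\la x}.
\end{equation}
If only components contained in a given disk of radius $u\ge\ep$ are counted, the mean is at most $C(u/\ep)^2e^{-\la x}$.
\end{Proposition}

\begin{Proposition}\label{prop:crit}
We have $\E\big[R(H)^2\chi(H)^{-1/10}e^{\lc\chi(H)}\big]=\infty$.
\end{Proposition}

\begin{Proposition}\label{prop:mean}
(i) If $F_k\le e^{\la\chi}$ for a fixed $\la\in[0,\lc)$, then $\E[N_k]\le(1+o(1))m_k+O(4^kk^{-20})$.

(ii) If $F_k\le e^{\lc\chi}\one{\chi\le2^k}$, then $1+\E[N_k]\ge c\,m_k/k$ for some $c>0$ and all large $k$.
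\end{Proposition}

In Section \ref{sec:formula} we derive an exact formula which expresses mean numbers of components through $H$. Proposition \ref{prop:tail} is proved in Section \ref{sec:tail}. A long thin component must run through many disjoint rectangles. As in \citet{hnps} we condition on the endpoints of upcrossings, which makes the rectangles independent. Only a few upcrossings can border a thin corridor, and this allows us to bound the probability for one rectangle by the tail of $H$ with a subexponential loss. Proposition \ref{prop:crit} is proved in Section \ref{sec:crit} by cutting a long thin loop into two halves. The resulting quadratic inequality shows that convergence at $\lc$ would force a decay rate larger than $\lc$; this kind of self-improvement is familiar from \citet{simon}. In Section \ref{sec:count} we prove Proposition \ref{prop:mean} and Theorem \ref{thm:strong} by comparing $N_k$ with the area of a Wiener sausage, which also underlies the work of Le Gall.

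{\bf Notation.}
We write $B(z,u)$ for the open disk of center $z$ and radius $u$, and set $B(u)=B(0,u)$ and $\bD=B(1)$. Domains are bounded, and functions of domains are measurable. The area of $A$ is $\cL(A)$, half of its diameter is $h(A)$, and $z_A$ is the center of the smallest closed disk containing it. Thus $h\le R\le2h$. For compact $K$, let $\langle K,F\rangle$ be the sum of $F$ over the bounded components of $\bC-K$. The relation $X\preceq Y$ means $X\le CY$. The positive constants $c$ and $C$ may change from line to line, and may depend on parameters that have been fixed, such as $\la$, $\theta$ or $\eta$.

We close the introduction by deducing the first two theorems.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:laws}]
Each $F_k$ below is understood to be restricted to $2^{-k-1}<R\le2^{-k}$.

Let $\theta<1$ and $\la<\lc$; we may assume $\la\ge0$. For $F_k=e^{\la\chi}$, H\"older's inequality, \eqref{eq:nustar} and Proposition \ref{prop:tail} give $m_k\preceq4^kk^{-2}$. By Proposition \ref{prop:mean}(i), the $k$th scale contributes $\preceq k^{\theta-2}$ to \eqref{eq:main} for large $k$. The remaining scales have a finite total contribution by \eqref{eq:count}.

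Next let $\la=\lc$ and take $F_k=e^{\lc\chi}\one{\chi\le2^k}$. By Proposition \ref{prop:mean}(ii), the mean in \eqref{eq:main} is at least
\[
c\sum_{k\ge k_0}k^{\theta-3}\,\E\big[R(H)^2e^{\lc\chi(H)};\ \chi(H)\le2^k\big]-C .
\]
The sum of $k^{\theta-3}$ over $k\ge k_0\vee\log_2\chi$ is $\succeq\chi^{-1/10}$. So this is infinite for every $\theta$, by Proposition \ref{prop:crit}.

Apply Theorem \ref{thm:strong} to $F_k=\one{R>u2^{-k}}$ for rational $u\in[1/2,1]$. Summing over scales gives the first limit in \eqref{eq:laws} along $\ep=u2^{-k}$, and monotonicity gives it in general. In the same way, Proposition \ref{prop:mean}(i) and \eqref{eq:count} give the matching upper bound for the mean, so the convergence holds in $L^1$.

Now take $F_k=\one{\chi\ge\alpha k}$ with $\alpha>0$. Since $\bP[R(H)<1/k]\preceq e^{-ck^2}$, we have $m_k\ge4^ke^{-\lc\alpha k-o(k)}$. If $\lc\alpha<\log4$, Theorem \ref{thm:strong} shows that a.s.\ $N_k\ge1$ for all large $k$. If $\lc\alpha>\log4$, then \eqref{eq:count} and the Borel--Cantelli lemma show that a.s.\ $N_k=0$ for all large $k$. There are $4^{k+o(k)}$ components with $R>2^{-k}$, so the second limit in \eqref{eq:laws} follows. When $\la>\lc$, choosing $\alpha$ with $\lc\alpha<\log4<\la\alpha$ shows that the terms in \eqref{eq:main} are a.s.\ unbounded.

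Finally, let $F_k=\one{\chi\le x_0}$ with $x_0$ large and fixed. By Theorem \ref{thm:strong}, a.s.\ the $k$th scale contributes $\succeq k^{\theta-2}$ to the sum for large $k$, whatever $\la$ is. Hence the sum diverges for $\theta\ge1$.
\end{proof}

\section{A formula for the mean number of Brownian components}\label{sec:formula}

Let $\mu_{z,w}=\int_0^\infty p_t(z,w)\bP^t_{z,w}\,dt$, where $p_t$ is the Brownian transition density and $\bP^t_{z,w}$ is the law of the bridge. The paths staying in $D$ have mass $G_D(z,w)$, where the Green function is normalized by $G_{\bD}(0,w)=\pi^{-1}\log(1/|w|)$. Time reversal takes $\mu_{z,w}$ to $\mu_{w,z}$. The strong Markov property says that, on the event that a stopping time $T$ precedes the lifetime, the path up to $T$ is a Brownian motion and the rest is governed by $\mu_{W(T),w}$.

Let $\mu$ be the Brownian loop measure of \citet{lw}. Rooting a loop at a time chosen from Lebesgue measure, or cutting it at two such times, turns $\mu$ into
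\begin{equation}\label{eq:root}
\int\mu_{z,z}\,dz\qquad\text{and}\qquad\iint\mu_{z,w}\otimes\mu_{w,z}\,dz\,dw,
\end{equation}
respectively. Let $\nu$ be the image of $\mu$ under $\omega\mapsto\hull(\omega)$, and let $\nu_0$ be the restriction of $\nu$ to domains containing 0. By Brownian scaling, for translation invariant $F$ and $S\subset\bC$,
\begin{equation}\label{eq:nu}
\nu[F;\ z_A\in S]=\cL(S)\,\nu^*[F],\qquad\nu_0[F]=\nu^*[\cL F].
\end{equation}
We will use three known facts.
\begin{itemize}
\item[(F1)] The measure $\nu$ is carried by Jordan domains, and the induced measure on their boundaries is invariant under similarities and under $z\mapsto1/z$ \citep[Theorem 1 and Section 4]{werner08}.
\item[(F2)] There is a random unrooted loop $\omega^*$ in $\ol\bD$, with law invariant under the conformal automorphisms of $\bD$, such that the following holds. For $\nu$-a.e.\ $A$ and every conformal map $f$ of $\bD$ onto $A$, the conditional law of $\mu$ given the hull $A$ is the law of $f\circ\omega^*$. See \citet[Proposition 3.6]{qian}, in the form of \citet[Proposition 3.1]{jlq}. As usual, $f\circ\omega^*$ is run with the clock $\int|f'(\omega^*(t))|^2dt$.
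\item[(F3)] The mean occupation measure of the loop given its hull is $5/\pi$ times Lebesgue measure on the hull, and hence the same is true of $\omega^*$ \citep[Theorem 2.3]{jlq}. The constant comes from the identity $\E[\cL(H)]=\pi/5$ of \citet{gtf}.
\end{itemize}

The first lemma repeats the symmetry argument behind (F3), with an extra event.

\begin{Lemma}\label{lem:rooted}
Let $\cB$ be a set of rooted loops which is invariant under time changes and under conformal maps of the hull onto Jordan domains. There is a number $\beta(\cB)$ such that $\mu_{0,0}[F(\hull(\omega));\cB]=\beta(\cB)\,\nu_0[F]$ for all $F\ge0$. If $\cB$ is the set of all loops, then $\beta(\cB)=5/\pi$.
\end{Lemma}

\begin{proof}
Consider the mean occupation measure of $\omega^*$, counting only the times $t$ such that $\omega^*$ rooted at $t$ belongs to $\cB$. By (F3) it has a density, which equals $5/\pi$ if $\cB$ contains all loops. By (F2) the density is a.e.\ invariant under each automorphism of $\bD$, so it is a constant $\beta(\cB)$. The clock in (F2) has the same factor $|f'|^2$ as the area. Hence \eqref{eq:root} gives, for $\Psi\ge0$,
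\[
\int\mu_{z,z}[\Psi(\hull(\omega),z);\cB]\,dz=\beta(\cB)\int\nu(dA)\int_A\Psi(A,z)\,dz .
\]
Now take $\Psi(A,z)=F(A-z)\one{z\in\bD}$.
\end{proof}

Let $U,V$ be domains with $\ol U\subset V$. An {\bf upcrossing} from $\partial U$ to $\partial V$ starts when $W$ hits $\ol U$ and ends when it next hits $\partial V$. The following upcrossing starts at the first return to $\ol U$, and so on.

\begin{Proposition}\label{prop:exact}
Let $0<a<b$. Start $W$ uniformly on $\partial B(a)$, and let $\tau_m$ be the end of its $m$th upcrossing from $\partial B(a)$ to $\partial B(b)$. If $F\ge0$ vanishes unless $\ol A\subset B(a)$, then
\begin{equation}\label{eq:exact}
\sum_{m=1}^\infty\E\big[\langle W([0,\tau_m]),F\rangle\big]=\frac{5\,\nu[F]}{\log(b/a)} .
\end{equation}
If $F$ also vanishes for $R<a/4$, the term $m=1$ is $1-o(1)$ times the sum as $b/a\to\infty$, uniformly in $F$.
\end{Proposition}

\begin{proof}
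Since $F(A)=\int F(A)\cL(A)^{-1}\one{w\in A}\,dw$, we may assume that $F$ vanishes unless $A$ contains a given point $w\in B(a)$. Let $\phi(z)=1/(z-w)$. It maps the exterior of $\ol B(a)$, including $\infty$, onto a disk $\Delta\ni0$. It maps $\partial B(b)$ onto the circle $\Sigma$ on which $G_\Delta(\cdot,0)=s$, where $s=\pi^{-1}\log(b/a)$.

Under $\mu_{0,0}$, consider the loops that make exactly $m\ge1$ passages from $\partial\Delta$ to $\Sigma$. Cut such a loop when it first hits $\partial\Delta$ and when the $m$th passage ends. The first cut point has the law of harmonic measure from 0, which is the image under $\phi$ of the uniform law on $\partial B(a)$. The last piece must stay in $\Delta$, and so has mass $s$. By conformal invariance, the middle piece is therefore distributed as $s$ times the law of $\phi(W([0,\tau_m]))$.

The first and last pieces lie in $\ol\Delta$. Thus the component $A$ of $\bC-W([0,\tau_m])$ containing $w$ has closure in $B(a)$ exactly when $\hull(\omega)\supset\ol\Delta$, and then $\phi(\partial A)=\partial\hull(\omega)$. Summing over $m$ and using Lemma \ref{lem:rooted} and (F1), we find that $s$ times the left side of \eqref{eq:exact} equals $(5/\pi)\nu[F]$.

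For the last claim let $g=G_{\hull(\omega)}(0,\cdot)$. Then $g\ge s$ on $\Sigma$. If $R(A)\ge a/4$, the continuum $\ol A\subset B(a)$ has logarithmic capacity at least $a/16$, so $g\le\pi^{-1}\log32<2$ on $\partial\Delta$. The loops contributing to the terms $m\ge2$ therefore belong to
\[
\cB_s=\{\omega:\ g(\omega(t_1))\le2,\ g(\omega(t_2))\ge s,\ g(\omega(t_3))\le2\ \text{ for some }t_1<t_2<t_3\}.
\]
By Lemma \ref{lem:rooted} these terms make up a fraction at most $\pi\beta(\cB_s)/5$ of the sum. Almost no loop visits its root at an intermediate time, so $\cB_s$ decreases to a null set as $s\to\infty$. Hence $\beta(\cB_s)\to0$.
\end{proof}

\section{Estimates on the eccentricity of Brownian components}\label{sec:tail}

In this section we prove Proposition \ref{prop:tail}. Until the limit there is shown to exist, we use the definition
\begin{equation}\label{eq:lc}
\lc=-\liminf_{x\to\infty}x^{-1}\log\bP[h(H)\ge x\,r(H)].
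\end{equation}
The event in \eqref{eq:lc} occurs if one coordinate of the bridge stays in $[-w/2,w/2]$ and the other reaches $xw$. For $w\le1$ this has probability $\succeq\exp(-\pi^2/(2w^2)-2x^2w^2)$. Taking $w^2=\pi/(2x)$ gives $\lc\le2\pi$.

For a set $\cA$ of domains, let
\[
\Pi(\cA)=\sup_{z\in\bC}\bP_z\big[\text{for some $t$, the component of $\bC-W([0,t])$ containing 0 belongs to $\cA$}\big],
\]
where $W(0)=z$ under $\bP_z$. The key estimate is part (i) below. The other two parts are needed in Section \ref{sec:crit}.

\begin{Proposition}\label{prop:unif}
The limit in Proposition \ref{prop:tail} exists, is positive, and equals \eqref{eq:lc}. Moreover, for $x\ge1$:
\begin{itemize}
\item[(i)] $\Pi(r\le1,\ R\ge x)\preceq e^{-\la x}$ for each fixed $\la<\lc$.
\item[(ii)] $\Pi(r\le1,\ \cL\ge x)\preceq e^{-cx}$.
\item[(iii)] Let $\cA_x$ consist of the simply connected domains with $h\le2x$ in which some arc of a hyperbolic geodesic has diameter at least $x^{0.95}$ and stays within distance $x^{-0.15}$ of the boundary. Then $\Pi(\cA_x)\preceq\exp(-cx^{1.1})$.
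\end{itemize}
\end{Proposition}

Bounds on $\Pi$ pass to $\nu_0$ and to $H$ as follows.

\begin{Lemma}\label{lem:transfer}
(a) If $x\le R\le4x$ on $\cA$ for some $x$, then $\nu_0(\cA)\preceq\Pi(\cA)\log(e/\Pi(\cA))$.

(b) For $S\in\{R,h\}$ and $x\ge1$, we have $\bP[S(H)\ge(x+1)r(H)]\preceq x^3\nu_0(r\le1,\ S\ge x)+e^{-cx^2}$.
\end{Lemma}

\begin{proof}
(a) Apply \eqref{eq:exact} with $a=9x$, $b=18x$ and $F=\one{0\in A,\ A\in\cA}$. Given the past, each upcrossing surrounds 0 by a loop in $B(x/2)$ with probability at least $c$. So the $m$th term is at most $\Pi(\cA)\wedge(1-c)^m$.

(b) By \eqref{eq:nustar} and \eqref{eq:nu},
\[
\nu_0(r\le1,\ S\ge x)=\pi^{-1}\E\Big[\cL(H)\log_+\frac{S(H)}{x\,r(H)}\Big].
\]
It therefore suffices to check that $\bP[r(H)<1/x]\preceq e^{-cx^2}$. The first half of the bridge has bounded density with respect to Brownian motion. In each time interval of length $x^{-2}$, a Brownian motion surrounds a disk of radius $1/x$ with a fixed positive probability, independently for disjoint intervals.
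\end{proof}

Fix $\eta\in(0,1/100]$ and define the rectangles
\[
U_j=(1+j\eta)\cdot\big((-1,1)\times(-4,4)\big),\qquad j=0,1,2,3 .
\]
Let $W_1,W_2,\dots$ be independent Brownian paths, where $W_j$ starts at a given point of $\partial U_2$, is conditioned to exit $U_3$ at a given point, and is stopped there. By Lemma \ref{lem:harnack}, the law of $W_j\cap\ol U_1$ depends on the endpoints only up to a bounded factor. By the support theorem, each of the following events then has probability at least $c$:
\begin{itemize}
\item[(E1)] all components of $U_1-W_j$ have diameter less than 1;
\item[(E2)] $W_j$ avoids $\ol U_0$ and surrounds it by a loop in $U_1$.
\end{itemize}

\begin{Definition}
A {\bf corridor} for $W_1,\dots,W_n$ is a component $G$ of $U_1-\bigcup_{j\le n}W_j$ which contains a curve in $\ol U_0$ of diameter at least $2(1-\eta)$. It is {\bf $\delta$-thin} if $r(G)\le\delta$. It is {\bf $\delta$-pinched} if a crosscut of diameter at most $\delta$ divides it into two parts of diameter at least $1/2$.

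Let $p(\delta)$ be the supremum, over all choices of endpoints, of the probability that there is a $\delta$-thin corridor for some $n\ge0$. Define $p'(\delta)$ likewise for $\delta$-pinched corridors.
\end{Definition}

\begin{Lemma}\label{lem:soft}
Both $p(\delta)$ and $p'(\delta)$ tend to 0 as $\delta\to0$.
\end{Lemma}

\begin{proof}
By (E1), a corridor exists for some $n\ge n_0$ with probability at most $(1-c)^{n_0}$. So we may fix $n$, and by Lemma \ref{lem:harnack} we may fix the endpoints. The union of $\partial U_1$ and the paths that meet it is a locally connected continuum. Hence there are finitely many corridors, and each is simply connected with locally connected boundary \citep[Chapter VI]{whyburn}.

A corridor has positive in-radius, and a conformal map of $\bD$ onto it is uniformly continuous. By Beurling's estimate, a crosscut of small diameter has a preimage of small diameter, so one of its sides is small. Thus, for each realization, no corridor is $\delta$-thin or $\delta$-pinched once $\delta$ is small enough.
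\end{proof}

For thin corridors we also need the correct exponential rate.

\begin{Lemma}\label{lem:sharp}
We have $\liminf_{x\to\infty}x^{-1}\log p(1/x)\le-(1-\eta)\lc$.
\end{Lemma}

\begin{proof}
{\bf Step 1.} Choose $M$ so large that, by (E1), a corridor exists for some $n>Mx$ with probability at most $e^{-10x}$. Let $G$ be a corridor for some $n\le Mx$, and let $J$ be the set of $j\le n$ such that $W_j$ meets $\ol G$. Then $G$ is also a corridor for $(W_j)_{j\in J}$. We claim that for each fixed $\alpha>0$, the probability that some such $G$ has $|J|\ge\alpha x$ is $\preceq e^{-10x}$.

Let $\zeta<\eta/8$, and let $S$ be the union of the closed squares of the grid $\zeta\Z^2$ that meet $\ol G$. For $j\in J$ let $u_j$ be the first point of $S$ hit by $W_j$. The connected set $G$ meets $B(u_j,2\zeta)$, has diameter larger than 1 and avoids $W_j$. So between hitting $u_j$ and leaving $B(u_j,\eta/2)$, the path $W_j$ does not surround $B(u_j,2\zeta)$.

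For a deterministic $S$, the events that $W_j$ hits $S$ and then behaves in this way are independent. By Harnack's inequality, the conditioning on the exit point changes the law inside $B(u_j,\eta/2)$ by a bounded factor. So each event has probability at most $q(\zeta)$, where $q(\zeta)\to0$ as $\zeta\to0$. The number of possible sets $S$ is a constant $C(\zeta)$. A union bound over $S$ and $J$ gives $C(\zeta)2^{Mx}q(\zeta)^{\alpha x}$, and the claim follows by fixing $\zeta$ small.

\medskip\noindent{\bf Step 2.} Fix a set $J$ of size $j$, and let $P_J$ be the probability that the paths indexed by $J$ have a $(1/x)$-thin corridor. Run a Brownian motion from a uniform point of $\partial B(5)$ until it exits $B(10)$. With probability at least $c^{j+1}$ it makes exactly $j+1$ upcrossings from $\partial U_2$ to $\partial U_3$. This event is determined by the pieces of path outside the upcrossings. Given these pieces, the upcrossings are independent conditioned Brownian paths.

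By Lemma \ref{lem:harnack}, with conditional probability at least $c^{j+1}P_J$ the first $j$ upcrossings have a $(1/x)$-thin corridor $G$ and the last one satisfies (E2). The curve in the definition of $G$ then lies in a complementary component $A\subset G$ of the entire path. It satisfies $\ol A\subset B(5)$, $h(A)\ge1-\eta$ and $r(A)\le1/x$. The term $m=1$ of \eqref{eq:exact}, together with \eqref{eq:nu} and \eqref{eq:nustar}, gives
\[
P_J\le C^{j+1}\,\E\big[R(H)^2;\ h(H)\ge(1-\eta)x\,r(H)\big].
\]

\noindent{\bf Step 3.} Given $\gamma\in(0,1)$, choose $\alpha$ so small that $\sum_{j\le\alpha x}\binom{\lfloor Mx\rfloor}{j}C^{j+1}\preceq e^{\gamma x}$. The first two steps and H\"older's inequality yield
\[
p(1/x)\preceq e^{-10x}+e^{\gamma x}\,\bP[h(H)\ge(1-\eta)x\,r(H)]^{1-\gamma}.
\]
Since $\lc<10$ and $\gamma$ is arbitrary, the lemma follows from \eqref{eq:lc}.
\end{proof}

A {\bf cell} of scale $\ell$ is a map $\psi(z)=\ell(w+e^{i\vartheta}z)$ with $w\in\eta^2\Z^2$ and $\vartheta\in\eta^2\Z\cap[0,2\pi]$. Cells are called disjoint if the rectangles $\psi(\ol U_3)$ are disjoint. A set $\Gamma$ {\bf traverses} $\psi$ if $\psi^{-1}(\Gamma)$ contains a curve in $\ol U_0$ of diameter at least $2(1-\eta)$.

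\begin{Lemma}\label{lem:cells}
There is a constant $C=C(\eta)$ with the following property. For all $\ell>0$, $z\in\bC$ and $n\ge1$ there is a list of at most $C^n$ families, each consisting of $n$ disjoint cells of scale $\ell$, such that every bounded path-connected set $\Gamma$ which meets $B(z,\ell)$ and satisfies
\[
R(\Gamma)\ge((1+4\eta)n+C)\,\ell\qquad\text{or}\qquad\cL(\Gamma)\ge Cn\ell^2
\]
traverses all the cells of some family in the list.
\end{Lemma}

\begin{proof}
Take $\ell=1$ and $K=100/\eta$. By a ring we mean an open annulus of width $2(1+4\eta)$ and inner radius at least $K$. We first show that a curve crossing a ring traverses a cell for which $\psi(\ol U_3)$ lies in the ring.

Take a subarc crossing the central annulus of width $2(1-\eta)$ and staying in its closure. Let $y$ be a point of the subarc on the middle circle. Choose $w$ within $\eta^2$ of $y$, and $\vartheta$ within $\eta^2$ of the radial direction at $y$. On $\psi(\ol U_3)$, the signed distance to the middle circle differs from $\operatorname{Re}\psi^{-1}$ by less than $\eta/2$. So $\psi(\ol U_3)$ lies in the ring, and the subarc cannot reach a long side of $\psi(U_0)$. It either stays in $\psi(\ol U_0)$ or joins $y$ to a short side. In both cases it traverses $\psi$.

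Let $M=M(\eta)$ be a large integer. We list all families of $n$ disjoint cells lying within distance $2K$ of some connected union of at most $Mn$ closed unit lattice squares that meets $B(z,1)$. The usual count of lattice animals bounds the length of the list by $C^n$.

Suppose that $\Gamma$ meets more than $Mn$ squares, as it does under the area hypothesis. Choose a connected union of $Mn$ of them that meets $B(z,1)$. If $M$ is large, it contains $n+1$ points of $\Gamma$ at mutual distances larger than $4K$. The rings of inner radius $K$ about these points are disjoint and are crossed by $\Gamma$. This gives a family in the list.

Otherwise it is enough to find $n$ disjoint rings crossed by $\Gamma$. The circumscribed circle of $\Gamma$ contains either two antipodal points of $\ol\Gamma$, or three points of $\ol\Gamma$ forming an acute triangle. In the first case draw disks of radius $R(\Gamma)$ about the two points. In the second case draw mutually tangent disks about the three points. If the angles of the triangle are $\alpha_j$, their radii add up to the semiperimeter $R(\Gamma)\sum\sin\alpha_j$, which is at least $2R(\Gamma)$ because $\sin\alpha_j\ge2\alpha_j/\pi$. Filling these disks with concentric rings gives at least $R(\Gamma)/(1+4\eta)-3K$ disjoint rings crossed by $\Gamma$.
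\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
{\bf Step 1.} Consider disjoint cells whose outer rectangles do not contain $W(0)$. In each cell take all the upcrossings of $W$, run forever, from $\psi(\partial U_2)$ to $\psi(\partial U_3)$. Given the pieces of path between them, these upcrossings are independent conditioned Brownian paths. If $W(t)\notin\psi(\ol U_3)$, then $W([0,t])\cap\psi(U_1)$ is the trace of finitely many initial upcrossings of that cell. If in addition a component $A$ of $\bC-W([0,t])$ traverses $\psi$, then $\psi^{-1}(A)$ contains a corridor, which is $(r(A)/\ell)$-thin.

Apply Lemma \ref{lem:cells} with $\Gamma=A$ and $z=0$, and discard the at most two cells containing $W(0)$ or $W(t)$. A union bound over the list and the discarded cells gives, for $n\ge3$,
\begin{equation}\label{eq:peierls}
\Pi\big(r\le1,\ \text{and }R\ge((1+4\eta)n+C)\ell\ \text{ or }\ \cL\ge Cn\ell^2\big)\le C_1^n\,p(1/\ell)^{n-2},
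\end{equation}
where $C$ and $C_1$ depend only on $\eta$. By Lemma \ref{lem:soft} we can choose $\ell$ with $C_1p(1/\ell)\le1/2$. This proves (ii).

\medskip\noindent{\bf Step 2.} Let $\la_*$ be the supremum of those $\la$ for which the bound in (i) holds. By \eqref{eq:peierls},
\[
\la_*\ge-\frac{\log(C_1p(1/\ell))}{(1+4\eta)\ell}\qquad\text{for all }\ell>0 .
\]
Lemma \ref{lem:soft} gives $\la_*>0$. Lemma \ref{lem:sharp} gives $\la_*\ge\lc$, on letting $\ell\to\infty$ along a suitable sequence and then $\eta\to0$. On the other hand, apply Lemma \ref{lem:transfer}(a) to dyadic ranges of $R$, and then Lemma \ref{lem:transfer}(b). Since $h\le R$, we get
\[
-\lc\le\liminf_{x\to\infty}x^{-1}\log\bP[\chi(H)\ge x]\le\limsup_{x\to\infty}x^{-1}\log\bP[\chi(H)\ge x]\le-\la_* .
\]
So $\la_*=\lc$, which proves (i) and the assertions about the limit.

\medskip\noindent{\bf Step 3.} For (iii) we use the following fact \citep[Corollary 4.18]{pom}. If $f$ maps $\bD$ conformally onto $A$, then each open half of $\partial\bD$ contains the end of a radius whose image has length $\preceq\dist(f(0),\partial A)$. Consequently, through each point $y$ of a hyperbolic geodesic there is a crosscut of diameter at most $C_0\dist(y,\partial A)$ which separates the two halves of the geodesic. Here $C_0$ is universal.

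Let $\Gamma$ be the arc in (iii), and let $\ell=Lx^{-0.15}$, where the constant $L$ satisfies $C_0/L<\eta$ and $C_1p'(C_0/L)\le1/2$. Suppose that $\Gamma$ traverses a cell as in Step 1, and work in the coordinates of that cell. Choose $y$ dividing the traversing subarc into two arcs of diameter at least $1/2$. The crosscut through $y$ stays in $U_1$, so the corridor containing the subarc is $(C_0/L)$-pinched.

Now $\Gamma\subset B(4x)$, and this disk is covered by polynomially many disks of radius $\ell$. For each of them apply Lemma \ref{lem:cells} to $\Gamma$ with $n$ of order $x^{1.1}$. The union bound of Step 1, with $p'$ in place of $p$, proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Only the counting bounds remain. Let $0<\la<\la'<\lc$, and let $j\ge1$ be an integer. Divide $(\ep/2,\ep]$ into $j$ equal intervals. If $R$ lies in the interval with left endpoint $s$ and $\chi\ge j$, then $R\ge s$ and $r\le s(j+1)/j^2$. By scaling and Proposition \ref{prop:unif}(i),
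\[
\Pi(\ep/2<R\le\ep,\ \chi\ge j)\preceq e^{-\la'j}.
\]
A component with $R>\ep/2$ and $j\le\chi<j+1$ contains a point $w$ of the grid $(\ep/4j)\Z^2$. A disk of radius $u\ge\ep$ contains $\preceq(uj/\ep)^2$ such points. Summing over $j\ge\lfloor x\rfloor$ gives the last assertion of the proposition.

If $w$ lies in a bounded component with $R>\ep/2$, then $\max_{t\le1}|W(t)|\ge|w|\vee(\ep/2)$. Interpolating between the Gaussian tail and the last display, the probability for a given $w$ is $\preceq e^{-c(|w|^2+\ep^2)}e^{-(\la+\la')j/2}$. Summing over $w$ and $j$, and decreasing $c$, gives \eqref{eq:count}.
\end{proof}

\section{Divergence at the critical value}\label{sec:crit}

In this section we prove Proposition \ref{prop:crit}. Call a pair of times $(s,t)$ of a loop in $\ol\bD$ {\bf good} if the loop is in $B(1/100)$ at both times, the arc from $s$ to $t$ visits 1, and the arc from $t$ to $s$ visits $-1$.

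\begin{Lemma}\label{lem:good}
With positive probability, the good pairs of $\omega^*$ have positive Lebesgue measure.
\end{Lemma}

\begin{proof}
Take a smooth figure eight, one lobe of which makes a small detour enclosing the crossing point. A Brownian loop uniformly close to it has a double point in its open hull, which splits the loop into two arcs neither of which covers the boundary of the hull. By the support theorem and (F2), $\omega^*$ has such a double point with positive probability. We work on this event.

The two arcs meet $\partial\bD$ in proper closed subsets which together cover $\partial\bD$. Their interiors $O_1$ and $O_2$ are nonempty and have dense union, so $\ol O_1\cup\ol O_2=\partial\bD$ and $\ol O_1\cap\ol O_2\ne\emptyset$. Choose an automorphism $g$ of $\bD$ sending 0 to the double point and 1 to a point of $\ol O_1\cap\ol O_2$. Replacing $g(z)$ by $g(-z)$ if necessary, we have $g(1)\in\ol O_1$ and $g(-1)\in\ol O_2$. After a small perturbation, $g(1)\in O_1$ and $g(-1)\in O_2$.

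Thus $g^{-1}\circ\omega^*$ has a good pair for a nonempty open set of $g$. By separability, this happens with positive probability for some fixed $g$, and then by (F2) for the identity. Finally, the set of good pairs is open.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
{\bf Step 1.} Suppose that the expectation is finite. By \eqref{eq:nustar},
\begin{equation}\label{eq:hyp}
\nu^*\big[R^{2.9}e^{\lc R};\ r\le1\le R\big]=\frac1\pi\E\Big[R(H)^2\int_1^{\chi(H)}u^{-0.1}e^{\lc u}\,du\Big]<\infty .
\end{equation}
Define
\[
\varphi(u)=u^{1.7}e^{\lc u},\qquad T(x)=\nu_0[\varphi(h);\ r\le1,\ h\ge x].
\]
Call a Jordan domain with $r\le1$ {\bf regular} if $\cL\le h^{1.1}$ and every geodesic arc of diameter at least $h^{0.95}$ has a point at distance at least $h^{-0.15}$ from the boundary. By Proposition \ref{prop:unif}(ii),(iii) and Lemma \ref{lem:transfer}(a), the irregular domains with $r\le1$ and $x\le h<2x$ have $\nu_0$-mass $\preceq\exp(-cx^{1.1})$. So for large $x$ irregular domains contribute at most $e^{-x}$ to $T(x)$. On regular domains $\cL\varphi(h)\le R^{2.8}e^{\lc R}$. It follows from \eqref{eq:nu} and \eqref{eq:hyp} that $T(x)\to0$ as $x\to\infty$.

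In the next two steps we show that, for large $x$,
\begin{equation}\label{eq:quad}
T(x)\le C_2T(x')^2+e^{-x},\qquad\text{where }x'=x/2-x^{0.95}.
\end{equation}
For a path $\omega$, a point $z$ and $\delta\in\{1,\frac12,\frac14,\dots\}$, put $u=\frac12\max_t|\omega(t)-z|$ and
\[
\Phi_{z,\delta}(\omega)=\varphi(u)\,\one{u\ge x'}\,{\bf 1}\big(r(\hull(\omega\cup\ol B(z,2\delta)))\le1\big).
\]
For a path $\omega_1$ from $z$ to $w$ and a path $\omega_2$ from $w$ to $z$, put
\[
\Psi(\omega_1,\omega_2)=\sum_\delta\one{|z-w|\le\delta}\,\Phi_{z,\delta}(\omega_1)\,\Phi_{z,\delta}(\omega_2).
\]
Let $\Xi(\omega)=\iint\Psi(\omega_1,\omega_2)\,ds\,dt$, where $\omega_1$ and $\omega_2$ are the arcs of the loop $\omega$ from $s$ to $t$ and from $t$ to $s$.

\medskip\noindent{\bf Step 2.} Let $A$ be regular with $h=h(A)\ge x$. We claim that the conditional mean of $\Xi$ under $\mu$, given the hull $A$, is $\succeq\cL(A)\varphi(h)$.

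Choose $y_+,y_-\in\partial A$ at distance $2h$. The geodesic joining them crosses the strip of points within distance $h^{0.95}$ of their perpendicular bisector. So it has a point $z_0$ in this strip with $\delta_0:=\dist(z_0,\partial A)\in[h^{-0.15},1]$. Apply (F2) with the map $f$ such that $f(0)=z_0$ and $f(\pm1)=y_\pm$. By Koebe's theorems, $|f'|\succeq\delta_0$ on $B(1/100)$, and $f$ maps this disk into $B(z_0,\delta_0/20)$. By Lemma \ref{lem:good}, the pairs of times of $f\circ\omega^*$ that come from good pairs have mean measure $\succeq\delta_0^4\ge h^{-0.6}$.

Consider such a pair, with positions $z$ and $w$, and let $\delta$ be the power of 2 in $(\delta_0/8,\delta_0/4]$. Then $|z-w|\le\delta$ and $\ol B(z,2\delta)\subset A$. Hence the hull of $\omega_j\cup\ol B(z,2\delta)$ lies in $A$ and has in-radius at most 1. One arc visits $y_+$ and the other visits $y_-$. So the corresponding values of $u$ satisfy
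\[
u_1+u_2\ge h,\qquad u_1,u_2\ge h/2-h^{0.95}\ge x'\vee(h/3).
\]
Therefore $\Psi\succeq h^{3.4}e^{\lc h}$ for this pair. The conditional mean of $\Xi$ is thus $\succeq h^{2.8}e^{\lc h}\ge\cL(A)\varphi(h)$.

\medskip\noindent{\bf Step 3.} Integrate the last bound over the hulls with $z_A$ in a unit square. By \eqref{eq:nu}, \eqref{eq:root} and translation invariance, the contribution of regular domains to $T(x)$ is
\[
\preceq\int\mu_{0,w}\otimes\mu_{w,0}[\Psi]\,dw=\sum_\delta\int_{|w|\le\delta}\mu_{w,0}[\Phi_{0,\delta}]^2\,dw,
\]
where we also used time reversal. The function $\Phi_{0,\delta}$ depends only on the trace outside $\ol B(2\delta)$, and vanishes if that trace is empty. For $|w|\le\delta$, the exit law of $B(2\delta)$ from $w$ is at most 3 times the exit law from 0. The strong Markov property and Lemma \ref{lem:rooted} therefore give
\[
\mu_{w,0}[\Phi_{0,\delta}]\le3\,\mu_{0,0}[\Phi_{0,\delta}]\le\frac{15}\pi\,T(x').
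\]
In the last inequality we used that $u\le h(\hull(\omega))$ for a loop through 0. Since $\sum_\delta\delta^2<\infty$, this proves \eqref{eq:quad}.

\medskip\noindent{\bf Step 4.} Let $V(x)=C_2T(x)+e^{-x/2}$. Then $V(x)\to0$, and \eqref{eq:quad} gives $V(x)\le V(x')^2$ for large $x$. Choose a large $x_0$ with $V(x_0)\le1/e$, and define $x_{n+1}$ by $x_{n+1}'=x_n$. Then $x_{n+1}\ge2x_n$ and $x_{n+1}/(2x_n)=1+O(x_n^{-0.05})$, so $x_n\preceq2^n$. By induction $V(x_n)\le\exp(-2^n)\le e^{-cx_n}$. Hence $\nu_0(r\le1,\ h\ge x_n)\preceq e^{-(\lc+c)x_n}$. By Lemma \ref{lem:transfer}(b), this contradicts \eqref{eq:lc}.
\end{proof}

\section{Estimates on the number of Brownian components}\label{sec:count}

We now prove Proposition \ref{prop:mean} and Theorem \ref{thm:strong}. Throughout the section $W(0)=0$, $k$ is large, and
\[
\ep=2^{-k},\qquad a=k^{10}\ep,\qquad b=k^{20}\ep,\qquad\rho=k^{-10},\qquad v=\nu^*[F_k].
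\]
Let $F^z(A)=(\pi\ep^2)^{-1}F_k(A)\one{z_A\in B(z,\ep)}$. Then $\nu[F^z]=v$, the quantity $\langle K,F^z\rangle$ depends only on $K\cap B(z,2\ep)$, and
\begin{equation}\label{eq:N}
N_k=\int_{\bC}\langle W([0,1]),F^z\rangle\,dz .
\end{equation}

Let $s\in\{b,\rho\}$ and $|z|>b$. An {\bf $s$-upcrossing} at $z$ is an upcrossing from $\partial B(z,a)$ to $\partial B(z,s)$. Let $X^s_m(z)=\langle K,F^z\rangle$, where $K$ is the union of the first $m$ of them. By the trace of an upcrossing we mean its intersection with $\ol B(z,2\ep)$. Let $Q_s$ be the law of the trace when the starting point is uniform, and let $I^s_m$ be the mean of $\langle K,F^z\rangle$ when $K$ is the union of $m$ independent samples of $Q_s$.

The probability of any event for the trace is a harmonic function of the starting point in $B(z,s)-\ol B(z,2\ep)$. So by Lemma \ref{lem:annulus}, given the past at the start of an $s$-upcrossing,
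\begin{equation}\label{eq:H}
\text{the law of its trace lies between $(1+Ck^{-10})^{-1}Q_s$ and $(1+Ck^{-10})Q_s$.}
\end{equation}
Together with Proposition \ref{prop:exact}, this gives
\begin{equation}\label{eq:I}
\sum_{m\ge1}(1+Ck^{-10})^{-m}I^s_m\le\frac{5v}{\log(s/a)},\qquad
I^s_1=(1-o(1))\,\frac{\log(s/a)}{\log(s/2\ep)}\cdot\frac{5v}{\log(s/2\ep)} .
\end{equation}
For the second formula, note that a uniformly started upcrossing reaches $\partial B(z,2\ep)$ with probability $\log(s/a)/\log(s/2\ep)$, at a uniform point. Then apply the last assertion of Proposition \ref{prop:exact} with inner radius $2\ep$. In particular $I_1^\rho=(1+o(1))5v/|\log\ep|$ and $I^b_1\succeq v/k$.

Let $\sigma_z$ be the hitting time of $\ol B(z,a)$, and let $S_t=\{z:\sigma_z\le t\}$ be the Wiener sausage. For fixed $t$,
\begin{equation}\label{eq:sausage}
|\log\ep|\,\cL(S_t)\to\pi t\qquad\text{a.s.\ and in $L^2$;}
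\end{equation}
see \citet[Chapter VI]{legall2}. Let $M_z$ be the number of $\rho$-upcrossings at $z$ begun by time 1. We will use three standard hitting estimates.
\begin{itemize}
\item From distance at least $\rho$ to $z$, the disk $\ol B(z,a)$ is hit within unit time with probability at most $q:=Ck^{-1}\log k$.
\item From distance at most 2, it is hit within time $1/2$ with probability $\succeq1/k$.
\item From distance $b$, with probability $\succeq1/k$ the path reaches distance $2k$ before hitting the disk, and takes more than unit time to do so.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
(i) If $z$ is farther than $\rho$ from $W(0)$ and $W(1)$, the integrand in \eqref{eq:N} is $X^\rho_{M_z}(z)$. On the event $M_z\ge m$, each of the gaps between the first $m$ upcrossings lasts at most unit time. Successive conditioning and \eqref{eq:H} give
\[
\E[X^\rho_m(z);\ M_z\ge m]\le\bP[\sigma_z\le1]\,q^{m-1}(1+Ck^{-10})^mI^\rho_m .
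\]
By \eqref{eq:I} and \eqref{eq:sausage}, these $z$ contribute at most $(1+o(1))m_k$ to $\E[N_k]$. The other $z$ only involve components inside $B(W(0),2\rho)$ or $B(W(1),2\rho)$. By the last assertion of Proposition \ref{prop:tail} and time reversal, they contribute $\preceq(\rho/\ep)^2=4^kk^{-20}$.

(ii) Let $1\le|z|\le2$. The integrand in \eqref{eq:N} equals $X^b_1(z)$ if three things happen: $\sigma_z\le1/2$, the first $b$-upcrossing lasts at most $1/2$, and $W$ then avoids $\ol B(z,a)$ for unit time. Imposing only the first and third conditions, the mean of $X_1^b(z)$ is $\succeq k^{-2}I^b_1\succeq k^{-3}v$.

The second condition fails with probability $\preceq\exp(-c/b^2)=\exp(-c4^kk^{-40})$. Each component counted contains a disk of radius $2^{-k-1}\ep$, so $X^b_1(z)\preceq16^k\exp(\lc2^k)$. The product of these two bounds tends to 0. Integrating over $z$ gives (ii).
\end{proof}

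\begin{proof}[Proof of Theorem \ref{thm:strong}]
{\bf Step 1.} By \eqref{eq:count}, a.s.\ for large $k$ there is no component with $\ep/2<R\le\ep$ and $\chi>k^2$. The $\nu^*$-mass of such domains tends to 0. So we may assume that $F_k$ vanishes when $\chi>k^2$. By packing disks of radius $\ep/(2k^2)$,
\begin{equation}\label{eq:det}
\langle K,F^z\rangle\preceq k^4\ep^{-2}\qquad\text{for all $K$ and $z$.}
\end{equation}

Next we remove the points near the ends of the path. By \eqref{eq:det}, those $z$ within distance $b$ of $W(0)$ or $W(1)$ contribute $\preceq k^{44}$ to \eqref{eq:N}. If $b<|z|\le\rho$ and $|z-W(1)|>b$, the integrand is at most $\sum_mX^b_m(z)$. This sum has mean $\preceq v$ by \eqref{eq:exact}, since the law of $W(\sigma_z)$ is at most 3 times the uniform law. So these $z$ contribute $\preceq k^{-20}v$ in mean, and a.s.\ $O(k^{-3}v)$. By time reversal the same holds near $W(1)$.

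\medskip\noindent{\bf Step 2.} Fix $L\ge1$ and $t\in(0,1]$. For $z\in D:=\{\rho<|z|<L\}$ let
\[
Y_z=(X^\rho_1(z)-I^\rho_1)\,\one{\sigma_z\le t},\qquad
Y'_z=(X^\rho_1(z)+X^\rho_{M_z}(z))\,\one{M_z\ge2}.
\]
We will show that
\begin{equation}\label{eq:second}
\E\Big[\Big(\int_DY_z\,dz\Big)^2\Big]+\E\Big[\Big(\int_DY'_z\,dz\Big)^2\Big]\preceq k^{-6}(\log k)^4v^2+k^{44}v+1 .
\end{equation}

First let $|z-z'|>2\rho$. Then $\rho$-upcrossings at $z$ and at $z'$ occupy disjoint time intervals. On the event $\sigma_z<\sigma_{z'}$, the variable $Y_z$ is known at time $\sigma_{z'}$. By \eqref{eq:H}, the conditional mean of $Y_{z'}$ at that time is $O(k^{-10}I^\rho_1)$. Using symmetry, we get $|\E[Y_zY_{z'}]|\preceq k^{-12}v^2$.

On the event $\{M_z=m,\ M_{z'}=m'\}$, the $m+m'$ upcrossings occur in one of at most $2^{m+m'}$ orders. Each is preceded by a gap of at most unit time, which starts at distance at least $\rho$ from both $z$ and $z'$. Successive conditioning, \eqref{eq:H} and \eqref{eq:I} give
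\[
\E[Y'_zY'_{z'}]\le\sum_{m,m'\ge2}(Cq)^{m+m'}(I^\rho_1+I^\rho_m)(I^\rho_1+I^\rho_{m'})\preceq q^4k^{-2}v^2 .
\]

\noindent{\bf Step 3.} For $|z-z'|\le2\rho$ we use the $b$-upcrossings. Let $Z_z=\sum_{m\le k^3}X^b_m(z)$. More than $k^3$ such upcrossings at $z$ occur before $W$ leaves $B(k)$ with probability at most $(1-c/k)^{k^3}$. Also, $W$ leaves $B(k)$ before time 1 with probability $\preceq e^{-ck^2}$. Outside these two events,
\[
|Y_z|+Y'_z\le3Z_z+I^\rho_1 ,
\]
because the union of the traces of an initial sequence of $\rho$-upcrossings is that of an initial sequence of $b$-upcrossings. By \eqref{eq:det}, the exceptional events contribute $O(1)$ to \eqref{eq:second}.

By \eqref{eq:H} and \eqref{eq:I}, $\E[Z_z]\preceq v$. If $|z-z'|>2b$, the $b$-upcrossings at $z$ and $z'$ occupy disjoint time intervals. Revealing them in chronological order and applying \eqref{eq:H} to each gives
\[
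\E[X^b_m(z)X^b_{m'}(z')]\le(1+Ck^{-10})^{m+m'}I^b_mI^b_{m'},
\]
and so $\E[Z_zZ_{z'}]\preceq v^2$. The pairs with $2b<|z-z'|\le2\rho$ therefore contribute $\preceq\rho^2v^2=k^{-20}v^2$. For $|z-z'|\le2b$ we bound one factor by \eqref{eq:det}; these pairs contribute $\preceq b^2k^4\ep^{-2}v=k^{44}v$. This proves \eqref{eq:second}.

\medskip\noindent{\bf Step 4.} By \eqref{eq:second}, Chebyshev's inequality and the Borel--Cantelli lemma, a.s.\ both $|\int_DY_z\,dz|$ and $\int_DY'_z\,dz$ are at most $k^{-9/4}v+k^{50}$ for large $k$. This holds simultaneously for all integer $L$ and rational $t$. Note that $k^{-9/4}v\preceq k^{-1/4}m_k$. Choose $L>1+\max_{u\le1}|W(u)|$.

If $z\in D$ and $|z-W(1)|>\rho$, the integrand in \eqref{eq:N} is at most $X^\rho_1(z)\one{\sigma_z\le1}+Y'_z$. Together with Step 1, this gives
\[
N_k\le I^\rho_1\cL(S_1)+O(k^{-1/4}m_k+k^{50}).
\]
Now fix a rational $t<1$. For large $k$ the set $W([t,1])$ has diameter larger than $2\rho$, so every $\rho$-upcrossing begun by time $t$ is completed by time 1. Hence for all $z\in D$ the integrand is at least $X^\rho_1(z)\one{\sigma_z\le t}-Y'_z$, and
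\[
N_k\ge I^\rho_1\big(\cL(S_t)-\pi\rho^2\big)-2(k^{-9/4}v+k^{50}).
\]
By \eqref{eq:I} and \eqref{eq:sausage}, $I^\rho_1\cL(S_t)=(t+o(1))m_k$ a.s. Letting $t\uparrow1$ completes the proof.
\end{proof}

\appendix
\section{Two Harnack estimates}

We record two standard estimates in the form used above.

\begin{Lemma}\label{lem:annulus}
Let $K\ge2$, and let $g\ge0$ be harmonic on $\{1/K<|z|<K\}$. On the unit circle, $g$ equals $1+O(1/K)$ times its mean over that circle.
\end{Lemma}

\begin{proof}
Let $g_n(s)$ be the $n$th Fourier coefficient of $g$ on $\partial B(s)$. Harmonicity gives $g_n(s)+g_n(1/s)=(s^n+s^{-n})g_n(1)$, and positivity gives $|g_n|\le g_0$. Letting $s\uparrow K$, we obtain $|g_n(1)|\le2K^{-|n|}g_0(1)$. Now sum over $n\ne0$.
\end{proof}

\begin{Lemma}\label{lem:harnack}
Let $U_1,U_2,U_3$ be as in Section \ref{sec:tail}. Start a Brownian motion at $x\in\partial U_2$, condition it to exit $U_3$ at $y$, and stop it there. Changing $x$ and $y$ changes the law of its trace in $\ol U_1$ by at most a factor depending only on $\eta$.
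\end{Lemma}

\begin{proof}
Consider the unconditioned motion, with exit time $T$. Let $\tau_0=0$, and let $\tau_j$ be the end of its $j$th passage from $\ol U_1$ to $\partial U_2$. Let $\varpi(u,dy)$ be the harmonic measure of $U_3-\ol U_1$ from $u$, restricted to $\partial U_3$. For a set $\mathcal T$ of traces, the probability that the trace lies in $\mathcal T$ and $W(T)\in dy$ is
\[
\sum_{j\ge0}\E_x\big[\varpi(W(\tau_j),dy);\ \tau_j<T,\ W([0,\tau_j])\cap\ol U_1\in\mathcal T\big].
\]
This probability is harmonic as a function of the starting point in $U_3-\ol U_1$, and so is $\varpi(\cdot,dy)$. By Harnack's inequality on $\partial U_2$, we may replace first $x$ and then $W(\tau_j)$ by a fixed point of $\partial U_2$, at the cost of a bounded factor. The joint law of the trace and the exit point is thus comparable to a fixed product measure, which proves the lemma.
\end{proof}

\end{document}
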